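\documentclass[12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cB}{\mathcal B}
\newcommand{\e}{\varepsilon}

\begin{document}

\title[Exact Popa algebras]{The finite representation theory of exact Popa algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct Popa algebras for which the tracial simplex, and the von Neumann algebra attached to every trace, are prescribed in advance. We prove the following.
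\begin{enumerate}
\item If a separable C$^*$-algebra $E$ has an amenable trace and unitally contains an infinite dimensional simple AF algebra, then some Popa algebra in the UCT class has the same traces and the same GNS von Neumann algebras as $E$. It is exact if $E$ is.
\item A finite list of II$_1$ factors is the complete list of finite factor representations of an exact Popa algebra if and only if all of them are weakly exact and one is hyperfinite. The algebra can be taken to have real rank zero, stable rank one, strict comparison and the UCT. This answers a question of N.~P.~Brown.
\item No separable exact C$^*$-algebra generates all weakly exact II$_1$ factors, or even all weakly exact McDuff factors.
\end{enumerate}
\end{abstract}
\maketitle

\section{Introduction}

The finite representation theory of a unital C$^*$-algebra $A$ consists of its simplex $T(A)$ of tracial states and the von Neumann algebras $\pi_\gamma(A)''$, $\gamma\in T(A)$. When $A$ is nuclear these are all hyperfinite. Popa \cite{Po1} asked whether the same is true for the following class.

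\begin{defn}
A \emph{Popa algebra} is a separable, simple, unital C$^*$-algebra $A$ with this property: given a finite set $\mathfrak F\subset A$ and $\e>0$, some nonzero finite dimensional subalgebra $K\subset A$, with unit $e$, satisfies $\|[e,x]\|<\e$ and $\dist(exe,K)<\e$ for all $x\in\mathfrak F$.
\end{defn}

N.~P.~Brown \cite{Br1,Br2} showed that the answer is no, even for exact Popa algebras. We study the resulting inverse problem of deciding which finite representation theories do occur. All factors in this introduction have separable predual, and $R$ is the hyperfinite II$_1$ factor.

\subsection{Prescribing all the traces}

Brown's main construction \cite[Theorem 2.5.1]{Br1} embeds a residually finite dimensional (RFD) algebra $E$ in a Popa algebra $A$, exact if $E$ is, so that each $\tau\in T(E)$ gives rise to a trace $\gamma$ with $\pi_\gamma(A)''\cong R\bar\otimes\pi_\tau(E)''$. It has two limitations. It introduces the tensor factor $R$, and it does not control the other traces of $A$ (see \cite[Remark 8.3]{Br1}). Brown and Dykema \cite{BD} later found weakly dense Popa algebras in the free group factors, and Brown \cite{Br2,Br3} found Popa algebras whose unique trace is not hyperfinite. None of these later examples is exact, since each has an amenable trace that is not hyperfinite.

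Our first theorem removes both limitations and keeps exactness. Say that $A$ and $E$ \emph{have the same finite representation theory} if there is an affine homeomorphism $\tau\mapsto\gamma_\tau$ of $T(E)$ onto $T(A)$ such that $\pi_{\gamma_\tau}(A)''\cong\pi_\tau(E)''$, by a trace preserving isomorphism, for every $\tau$.

\begin{thm}\label{thm:A}
Let $E$ be a separable unital C$^*$-algebra which has an amenable trace and unitally contains an infinite dimensional simple AF algebra. Then there is a Popa algebra $A$ with the same finite representation theory as $E$. It satisfies the UCT, is an increasing union of RFD subalgebras, and is exact if $E$ is.
\end{thm}

Here $E$ need not be simple, quasidiagonal or in the UCT class. Without an amenable trace, the theorem holds at the cost of one extra extreme trace. For exact algebras of real rank zero its hypotheses are also necessary (Corollary \ref{cor:rr0}). Applying it to $(E\oplus\mathbb C)\otimes M_{2^\infty}$ recovers Brown's algebras $R\bar\otimes\pi_\tau(E)''$ for an arbitrary separable $E$. Unlike Brown, we do not embed $E$ itself in $A$.

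\subsection{Finitely many traces}

An infinite dimensional exact Popa algebra with unique trace generates $R$ \cite[Corollary 8.2]{Br1}. Brown asked in \cite[Remark 8.3]{Br1} whether a non-hyperfinite factor can appear when there are finitely many extreme traces. We determine all the possibilities.

\begin{thm}\label{thm:B}
For II$_1$ factors $M_1,\dots,M_n$ with separable predual, the following are equivalent.
\begin{enumerate}
\item Every $M_i$ is weakly exact, and at least one is isomorphic to $R$.
\item There is an exact Popa algebra $A$ with exactly $n$ extreme traces $\gamma_1,\dots,\gamma_n$, and $\pi_{\gamma_i}(A)''\cong M_i$ for all $i$.
\item There is such an $A$ which also has real rank zero, stable rank one, strict comparison and $K_1(A)=0$, satisfies the UCT, is an increasing union of RFD subalgebras, and embeds in a simple AF algebra.
\end{enumerate}
\end{thm}

For instance, $L(\mathbb F_2)$ and $L(SL_3(\mathbb Z))$ each contain a weakly dense algebra as in (3) with two extreme traces, and two is the minimum. Brown's exact examples \cite[Theorems 5.2 and 8.6]{Br1} reach the McDuff factors that contain a weakly dense exact C$^*$-algebra. We assume only weak exactness, and build the dense subalgebra in the course of the proof (compare the question after \cite[Theorem 2]{Oz1}).

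\subsection{Universality}

One Popa algebra generates every McDuff factor \cite[Theorem 8.4]{Br1}. The corresponding statement for exact algebras is false.

\begin{thm}\label{thm:C}
For every separable unital exact C$^*$-algebra $A$ there is a countable exact i.c.c.\ group $G$ such that $L(G)$ does not embed unitally in $\pi_\gamma(A)''$ for any $\gamma\in T(A)$. In particular, no trace of $A$ generates the weakly exact McDuff factor $L(G)\bar\otimes R$.
\end{thm}

Section 2 collects preliminaries and Section 3 introduces the building blocks. Theorem \ref{thm:A} is proved in Section 4. Section 5 turns a weakly exact factor into a suitable input for that theorem, and Section 6 deduces Theorem \ref{thm:B}. Section 7 proves Theorem \ref{thm:C}, and Section 8 lists what we leave open.

\section{Preliminaries}

\subsection{Notation}

Apart from ideals and hereditary subalgebras, C$^*$-algebras are unital. A \emph{trace} is a tracial state. A positive tracial functional $\mu$ on $B$ is extended to $M_\infty(B)=\bigcup_kM_k(B)$ as $\mu\otimes\Tr$, and maps are applied to matrices entrywise. The letter $V$ always denotes a finite dimensional operator system. A unital completely positive (u.c.p.) map $\phi$ is \emph{$(V,\e)$-multiplicative} if $\|\phi(xy)-\phi(x)\phi(y)\|\le\e\|x\|\|y\|$ for $x,y\in V$.

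A trace on a separable algebra is \emph{amenable} if it is the pointwise limit of $\tr\circ\theta_i$, where the $\theta_i$ are u.c.p.\ maps into matrix algebras that are asymptotically multiplicative in $2$-norm. It is \emph{quasidiagonal} if they can be taken asymptotically multiplicative in norm. In \cite{Br1} these traces are called weakly approximately finite dimensional and approximately finite dimensional.

We say that $B$ has \emph{strict comparison} if $a\precsim b$ (Cuntz subequivalence) whenever $a,b\in M_\infty(B)_+$ satisfy $d_\mu(a)<d_\mu(b)$ for all $\mu\in T(B)$. Here $d_\mu(a)=\lim\mu(a^{1/n})$. Strict comparison and stable rank one pass to full corners of matrix algebras. If $B$ has stable rank one, then $K_1(B)=GL(B)/GL_0(B)$ \cite{Ri}. Hence $GL_0(B)$ is dense in $B$ if and only if $B$ has stable rank one and $K_1(B)=0$.

\begin{defn}
A C$^*$-algebra is \emph{regular} if it is a finite direct sum of simple algebras with real rank zero, stable rank one, trivial $K_1$ and strict comparison.
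\end{defn}

Finite factors and simple AF algebras are regular.

\subsection{Weak exactness}

This notion is due to Kirchberg \cite{Ki}. We use only the following facts, all of which can be found in \cite[Section 1]{Oz1}.

\begin{thm}[Kirchberg, Ozawa]\label{thm:we}
Let $M$ be a tracial von Neumann algebra with separable predual.
\begin{enumerate}
\item If $M$ contains a weakly dense exact C$^*$-algebra, it is weakly exact.
\item $M$ is weakly exact if and only if for every finite dimensional operator system $W\subset M$ there are u.c.p.\ maps $\alpha_i:W\to M_{d_i}$ and $\beta_i:\alpha_i(W)\to M$ with $\|\beta_i\alpha_i(x)-x\|_2\to0$ for $x\in W$.
\item Weak exactness passes to von Neumann subalgebras of $M$, unital or not.
\item A countable group $G$ is exact if and only if $L(G)$ is weakly exact.
\end{enumerate}
\end{thm}

\subsection{Homotopy and quasidiagonality}

\begin{lem}\label{lem:qd}
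Let $D\subset N$ be a unital AF subalgebra, and let $B$ be a unital subalgebra of $\{F\in C([0,1],N):F(0)\in D\}$. Every separable subalgebra of $B$ is quasidiagonal. Given $V\subset B$, $\e>0$ and a u.c.p.\ map $\alpha:B\to M_d$, there are u.c.p.\ maps $\sigma:B\to M_k$ and $\zeta:M_k\to M_d$ such that $\sigma$ is $(V,\e)$-multiplicative and $\zeta\sigma=\alpha$ on $V$.
\end{lem}

\begin{proof}
For the first claim we may assume that $N$ is separable. The path algebra is homotopy equivalent to $D$, so it is quasidiagonal by Voiculescu's theorem \cite{Vo}.

Now take a faithful essential representation of $C^*(V)$ on a separable Hilbert space that contains the Stinespring dilation of $\alpha|_{C^*(V)}$. By \cite[Section 7.2]{BO} there is a finite rank projection which almost commutes with $V$ and dominates the range of the Stinespring isometry. Compress by it, and extend the resulting map to $B$ by Arveson's theorem.
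\end{proof}

The next lemma is a version of the interpolation behind Voiculescu's theorem. We carry it out modulo a trace-kernel ideal, as in the proof that amenable traces on cones are quasidiagonal \cite{BCW}. For $0\le j\le m$ put
\[
g_j(t)=\max(0,1-|mt-j|)^{1/2},\qquad t\in[0,1],
\]
so that $\sum_jg_j^2=1$. Let $Q=\prod_iN_i$ be a product of a sequence of finite factors, and let $J$ be the ideal of sequences with $\|x_i\|_2\to0$.

\begin{lem}\label{lem:interp}
Let $\Delta_0,\dots,\Delta_m:B\to Q$ be u.c.p.\ maps which are multiplicative modulo $J$, with $\Delta_0$ multiplicative. Let $\eta>0$ and suppose that
\[
\dist(\Delta_j(x)-\Delta_{j-1}(x),J)\le\eta\|x\|\qquad(x\in V,\ 1\le j\le m).
\]
Let $D\subset Q$ be a finite dimensional unital subalgebra, $Y\subset J$ a finite set and $\delta>0$. Then there are a positive contraction $h\in D'\cap Q$ and a projection $q\in D'\cap J$, with $h(1-q)=1-q$, such that for all $s\in[0,1]$:
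\begin{enumerate}
\item the u.c.p.\ map $\Psi_s(x)=\sum_jg_j(sh)\Delta_j(x)g_j(sh)$ is $(V,2\eta)$-multiplicative;
\item $\|g_j(sh)y\|<\delta$ for $y\in Y$ and $j\ge1$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $u$ run through an approximate unit of $J$ that is quasicentral in $Q$. After averaging over the unitary group of $D$ we have $u\in D'$. After replacing $u$ by $(u-\kappa)_+$, with $\kappa\to0$, its support projection $q$ lies in $J$. Put $h=1-u$.

By polynomial approximation, $[g_j(sh),x]\to0$ for $x\in Q$. If $j\ge1$ then $g_j(0)=0$, so $g_j(sh)y\to0$ for $y\in J$. Both limits are uniform in $s$. In particular (2) eventually holds.

For contractions $x,y\in V$ put $T_{jk}=\Delta_j(x)\Delta_k(y)-\Delta_j(xy)$. Then $T_{00}=0$. For $|j-k|\le1$ there is $T'_{jk}\in T_{jk}+J$ of norm at most $\eta$, and we take $T'_{00}=0$. The elements $G_{jk}=(g_jg_k)(sh)$ vanish for $|j-k|>1$ and satisfy $\sum G_{jk}^2=1$. Hence
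\[
\Psi_s(x)\Psi_s(y)-\Psi_s(xy)=\sum G_{jk}T_{jk}G_{jk}+o(1)=\sum G_{jk}T'_{jk}G_{jk}+o(1),
\]
and the last sum has norm at most $\eta$. Since the unit ball of $V$ is compact, (1) eventually holds.
\end{proof}

Note that $\Psi_0=\Delta_0$ and $\Psi_1\equiv\Delta_m$ modulo $J$. Also, $g_j(h)(1-q)$ equals $0$ for $j<m$ and $1-q$ for $j=m$. So if a projection $z\le1-q$ commutes with $\Delta_m(x)$, then
\begin{equation}\label{eq:z}
z\Psi_1(x)=\Psi_1(x)z=z\Delta_m(x).
\end{equation}

\subsection{Regularity of limits}

For $x\in B$, let $\nu_1(x)$ be the distance from $x$ to $GL_0(B)$, and let $\nu_2(x)$ be its distance to the linear span of the commutators. For $k,c\in\mathbb N$ and $x,y\in M_k(B)$, put
\[
\nu_{k,c}(x,y)=\inf\{\|v^*yv-x\|:v\in M_k(B),\ \|v\|\le c\}.
\]
These functions are Lipschitz, with constants independent of $B$. For self-adjoint $x$ one has $\nu_2(x)=\sup_{\mu\in T(B)}|\mu(x)|$ \cite{CP}.

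Call a unital subalgebra $A\subset\prod B_n/\bigoplus B_n$ \emph{tight} if
\[
\nu(x)\le\liminf_n\nu(x_n)
\]
for each of these functions $\nu$ and each argument $x=[(x_n)]$ from $A$. The left side is computed in $A$ and the right side in $B_n$. The closure of an increasing union of the $B_n$ is clearly tight.

\begin{lem}\label{lem:reg}
Let $A$ be tight. If each $B_n$ has stable rank one, trivial $K_1$ and strict comparison, then so does $A$. Suppose also that $A$ is simple and separable, and that every continuous affine function $T(A)\to(0,1)$ is a uniform limit of functions $\gamma\mapsto\gamma(q)$ with $q\in A$ a projection. Then $A$ is regular.
\end{lem}

\begin{proof}
Since $\nu_1=0$ on $A$, it has stable rank one and trivial $K_1$.

Let $a,b\in M_k(A)$ be positive contractions with $d_\gamma(a)<d_\gamma(b)$ for all $\gamma$, represented by positive contractions $a_n,b_n$. Put $f_\e(t)=\min(1,t/\e)$ and fix $\e\in(0,1)$. By compactness there is $\delta>0$ with
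\[
\gamma(f_\e(a))<\gamma(f_\delta((b-\delta)_+))\qquad(\gamma\in T(A)).
\]
Limits of traces on the $B_n$ are traces on $A$. So for large $n$ the same inequality holds for $a_n,b_n$ and all traces of $B_n$, and therefore $(a_n-\e)_+\precsim(b_n-\delta)_+$. Choose $x$ with $\|x^*(b_n-\delta)_+x-(a_n-\e)_+\|<\e$. Put $v=r(b_n)x$, where $r(t)=((t-\delta)_+/t)^{1/2}$. Then $\|v\|^2\le1/\delta$ and $\|v^*b_nv-a_n\|<2\e$. Tightness gives $\nu_{k,c}(a,b)\le2\e$ for $c\ge\delta^{-1/2}$. Thus $a\precsim b$.

For real rank zero we argue as in \cite[Section 7]{Ro}. Let $a\in A_+$, $H=\overline{aAa}$ and $\e>0$. By \cite[Theorem 2.6]{BP} it suffices to find a projection $p\in H$ with $\|a-pa\|\le2\e$. If the spectrum of $a$ omits a point of $(0,\e)$, take a spectral projection. Otherwise simplicity gives $\gamma(f_\e(a))<\gamma(f_{\e/2}(a))$ for all $\gamma$, and there is a projection $q$ whose trace lies strictly between these two functions. Then $(a-\e)_+\precsim q\precsim a$, so we may assume $q\in H$. As $H$ has stable rank one, \cite[Proposition 2.4]{Ro} gives a unitary $u$ in its unitization with $u(a-2\e)_+u^*\in qAq$. Take $p=u^*qu$.
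\end{proof}

\section{The Building Blocks}

For a unital AF subalgebra $D\subset N$, put
\[
\cB(N,D)=\{F\in C([0,1],M_2(N)):F(0)\in M_2(D),\ F(1)\in N\oplus D\},
\]
and write $F(1)=\diag(\chi(F),\rho(F))$. The homomorphism $\chi$ maps onto $N$. The scalar functions are central, so every factor representation passes through one of the \emph{fibres}: $M_2(D)$ at $0$, $M_2(N)$ at interior points, and $N\oplus D$ at $1$. It follows that $\ker\chi$ is generated, as an ideal, by the constant projection $\diag(0,1)$.

\begin{lem}\label{lem:K}
We have $K_0(\cB(N,D))\cong K_0(D)^2$ and $K_1(\cB(N,D))=0$. If $N$ is separable, then $\cB(N,D)$ is quasidiagonal and satisfies the UCT. If $N$ is exact, so is $\cB(N,D)$.
\end{lem}

\begin{proof}
The map $F\mapsto(F(0),\rho(F))$ is onto the AF algebra $M_2(D)\oplus D$, so it has a completely positive splitting. Its kernel is the mapping cone of the corner embedding $N\to M_2(N)$. This cone has trivial K-theory, and is $KK$-equivalent to zero when $N$ is separable. Quasidiagonality follows from Lemma \ref{lem:qd}, and exactness passes to subalgebras.
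\end{proof}

\begin{lem}\label{lem:qdtrace}
If $N$ is separable and $\tau\in T(N)$ is amenable, then $\tau\chi$ is a quasidiagonal trace on $\cB(N,D)$.
\end{lem}

\begin{proof}
The blocks over finite dimensional subalgebras of $D$ have dense union. By Arveson's theorem we may therefore assume that $D$ is finite dimensional. Fix $V\subset\cB(N,D)$ and $\eta>0$.

Amenability gives a u.c.p.\ map $\theta:N\to Q_0=\prod M_{k_i}$ that is multiplicative modulo the $2$-norm null sequences and satisfies $\tr\theta_i\to\tau$. Matrix units lift from quotients of $Q_0$, so there is a homomorphism $\lambda:D\to Q_0$ congruent to $\theta|_D$. After compressing by $\lambda(1)$, we may assume that $\lambda$ is unital. Put $Q=M_2(Q_0)$ and
\[
\Delta_0(F)=\lambda(F(0)),\qquad \Delta_m(F)=\diag(\theta\chi(F),\lambda\rho(F)),
\]
with $\Delta_j(F)=\theta(F(j/m))$ for $0<j<m$. For large $m$, Lemma \ref{lem:interp} applies with the finite dimensional algebra $M_2(\lambda(D))$.

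The resulting projection $q$ has the form $\diag(q',q')$, and $z=\diag(0,1-q')$ commutes with the range of $\Delta_m$. By \eqref{eq:z}, $F\mapsto(1-z)\Psi_1(F)$ is a $(V,2\eta)$-multiplicative u.c.p.\ map into $(1-z)Q(1-z)$. Modulo $J$ it equals $\diag(\theta\chi(F),0)$, while $1-z\equiv\diag(1,0)$. So the normalized traces of its coordinates converge to $\tau\chi$.
\end{proof}

Comparison in algebras of this kind is studied in \cite{APS}. We include a direct proof, since $N$ may be nonseparable.

\begin{lem}\label{lem:block}
If $N$ is regular and $D$ is simple, then $\cB(N,D)$ has stable rank one and strict comparison.
\end{lem}

\begin{proof}
Since $M_2(N)$ has real rank zero, stable rank one and trivial $K_1$, the algebra $C([0,1],M_2(N))$ has stable rank one \cite{NOP}. Given $F\in\cB(N,D)$, first perturb it to be invertible near both endpoints. Take an invertible $F'\in C([0,1],M_2(N))$ very close to $F$. Interpolating linearly between $F$ and $F'$ near the endpoints gives an invertible element of $\cB(N,D)$ close to $F$.

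For comparison we need the following claim. \emph{Let $P$ be regular, let $a,b\in P$ be positive contractions, and suppose $\|x_i^*bx_i-a\|<\e<1$ for $i=0,1$. Then $x_0$ and $x_1$ are joined by a path on which $\|x^*bx-a\|<5\sqrt\e$.}

It suffices to join $v_i=b^{1/2}x_i$ within
\[
\Omega=\{v\in\overline{bP}:\|v^*v-a\|<5\sqrt\e\},
\]
since such a path can be replaced by a polygonal one with vertices in $b^{1/2}P$. By real rank zero and stable rank one, a small perturbation allows us to assume that $v_i\in pP$ for a projection $p\in\overline{bPb}$, with $v_iv_i^*$ invertible in $pPp$. The polar decompositions $v_i=w_i|v_i|$ then exist in $P$. The contraction $c=w_1w_0^*\in pPp$ satisfies
\[
\|cv_0-v_1\|\le\big\||v_0|-|v_1|\big\|<\sqrt{2\e}.
\]
We may perturb $c$ to an invertible contraction satisfying the same strict bound. As $\|v_i\|\le\sqrt2$, the segment from $v_1$ to $cv_0$ lies in $\Omega$. The unitary group of $pPp$ is connected, so $cv_0$ can be joined to $|c|v_0$ without changing $v^*v$. On the segment from $|c|v_0$ to $v_0$ we have $v_0^*|c|^2v_0\le v^*v\le v_0^*v_0$, so this segment also lies in $\Omega$. This proves the claim.

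Now let $a,b\in M_k(\cB(N,D))$ be positive contractions with $d_\mu(a)<d_\mu(b)$ for all traces $\mu$. Then $a(s)\precsim b(s)$ in every fibre. Hence there are a partition $0=s_0<\dots<s_l=1$ and elements $x_j\in M_{2k}(N)$ such that $\|x_j^*b(s)x_j-a(s)\|<\e$ on $[s_{j-1},s_j]$, with $x_1$ and $x_l$ in the endpoint fibres. At each interior $s_j$, join $x_j$ to $x_{j+1}$ by the claim, and traverse that path in a sufficiently small neighbourhood of $s_j$. This gives $x\in M_k(\cB(N,D))$ with $\|x^*bx-a\|<5\sqrt\e$.
\end{proof}

\section{Popa Algebras with Prescribed Traces}

Theorem \ref{thm:A} is the case $\psi=0$ of the following result. The function $\psi$ will later be used to discard unwanted traces.

\begin{thm}\label{thm:main}
Let $E$ be separable and let $U\subset E$ be a unital, infinite dimensional, simple AF subalgebra. Let $\psi\ge0$ be a continuous affine function on $T(U)$, and suppose that
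\[
X=\{\tau\in T(E):\psi(\tau|_U)=0\}
\]
contains an amenable trace $\tau_*$ of $E$. Then there are a Popa algebra $A$ and an affine homeomorphism $\tau\mapsto\gamma_\tau$ of $X$ onto $T(A)$ such that:
\begin{enumerate}
\item $\pi_{\gamma_\tau}(A)''\cong\pi_\tau(E)''$, by a trace preserving isomorphism, for all $\tau\in X$;
\item $A$ satisfies the UCT, is an increasing union of RFD subalgebras, and is exact if $E$ is;
\item if $E$ is regular and the restriction map $T(E)\to T(U)$ is bijective, then $A$ is regular.
\end{enumerate}
\end{thm}

We first describe the idea. The connecting maps of Dadarlat \cite{Da} and Brown have the form $x\mapsto\diag(x,\dots,x,\sigma(x))$, where $\sigma$ is a finite dimensional representation. The many copies of $x$ make $\sigma$ negligible in trace, but they also produce the factor $R$. We keep one copy of $x$ and use
\[
x\mapsto x\oplus(\sigma(x)\otimes e),
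\]
twisting by a projection $e$ as Villadsen does in \cite{Vi}. This projection is small for the traces we want to keep, and large enough for the others that they have infinite mass in the limit.

\begin{proof}
\emph{An RFD cover.} Put $\cB=\cB(E,U)$. By Lemmas \ref{lem:K} and \ref{lem:qdtrace} and \cite[Lemma 2.6.3]{Br1}, there are asymptotically multiplicative and asymptotically isometric u.c.p.\ maps $\varphi_j:\cB\to M_{d_j}$ with $\tr\varphi_j\to\tau_*\chi$. Let
\[
C=\{(\varphi_j(F))_j:F\in\cB\}+\bigoplus_jM_{d_j}\subset\prod_jM_{d_j}.
\]
This is an RFD algebra and a semisplit extension of $\cB$ by $\bigoplus M_{d_j}$. So it satisfies the UCT, has $K_1(C)=0$, and is exact if $E$ is. Projections lift from $M_\infty(\cB)$ to $M_\infty(C)$ by coordinatewise functional calculus. We also write $\chi$ for the composition $C\to\cB\to E$.

Lift $\diag(0,1)\in\cB$ to a projection $p_0\in C$ that is nonzero in every coordinate. Then $p_0$ generates the ideal $\ker\chi$ of $C$. For a nonzero projection $f\in M_\infty(U)$, let $\tilde f$ be the direct sum of $p_0$ and a lift of the constant projection $\diag(f,0)$. Since $f$ is full in $E$, the projection $\tilde f$ is full in $C$. Write $\hat f(\mu)=\mu(f)$ for $\mu\in T(U)$. The functions $\hat f$ are dense among the strictly positive continuous affine functions on $T(U)$ \cite{EHS}.

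\smallskip
\emph{The inductive system.} Put $t_n=1-2^{-n}+n\psi$. We construct full projections $p_1\le p_2\le\cdots$ in $M_\infty(C)$ such that $f_n=\chi(p_n)$ lies in $M_\infty(U)$ and
\begin{equation}\label{eq:size}
\|\hat f_n-t_n\|<2^{-n-2}.
\end{equation}
Start with $p_1=\tilde f$ for a suitable $f$. Given $p_n$, put $B_n=p_nM_\infty(C)p_n$. Let $\sigma_n$ be the sum of the first $n$ coordinate representations of $C$ and many copies of a much later one. Let $\mu_n=\tr\sigma_n\in T(C)$. Because $\tau_*\chi(p_n)<1$, we can arrange that
\begin{equation}\label{eq:mu}
\mu_n(p_n)\le2.
\end{equation}
Regard $\sigma_n$ also as a unital homomorphism $B_n\to M_{k_n}$, where $k_n$ is the rank of $\sigma_n(p_n)$.

The function $t_{n+1}-\hat f_n$ is strictly positive. Choose a nonzero $f$ with $k_n\hat f$ within $2^{-n-3}$ of it, and put
\[
e_n=\tilde f,\qquad p_{n+1}=p_n\oplus(1_{k_n}\otimes e_n),\qquad \phi_n(x)=x\oplus(\sigma_n(x)\otimes e_n).
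\]
Then \eqref{eq:size} holds for $n+1$, and $\phi_n:B_n\to B_{n+1}$ is a unital embedding. Let $A$ be the limit, and write $\phi_{m,n}$ for the composite maps.

The algebras $M_{k_n}\otimes e_n$ give Popa's approximation property. If $0\ne x\in B_n$, then $\sigma_m(\phi_{m,n}(x))\ne0$ for large $m$. As $e_m$ is full, $\phi_{m+1,n}(x)$ is then full in $B_{m+1}$. Hence $A$ is simple.

Each $B_n$ is RFD and Morita equivalent to $C$, and $y\mapsto p_nyp_n$ is a completely positive left inverse of $\phi_n$. The UCT passes to limits with such left inverses (\cite[Proposition 2.5.3]{Br1}; see also \cite[Section 2]{MN}). This proves (2).

\smallskip
\emph{The representations.} Let $\tau\in X$, $M=\pi_\tau(E)''$ and $\mathcal M=M\bar\otimes B(\ell^2)$. The projections $P_n=\pi_\tau(f_n)$ increase to some $P\in\mathcal M$. Since $X$ is a closed face, every normal trace of $M$ restricts to an element of $X$. By \eqref{eq:size} it therefore takes the value $1$ at $P$. So $P\sim1\otimes e_{11}$ and $P\mathcal MP\cong M$.

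For $x\in B_n$, let $\pi(x)$ be the strong limit of $\pi_\tau\chi(\phi_{m,n}(x))$ as $m\to\infty$. This defines a unital homomorphism $\pi:A\to P\mathcal MP$. We put $\gamma_\tau=(\tau\otimes\Tr)\pi$. For a contraction $x\in B_n$, the difference $\pi(x)-\pi_\tau\chi(x)$ is a contraction supported under $P-P_n$, and this projection has trace less than $2^{1-n}$. As $\pi_\tau\chi(B_n)$ is weakly dense in $P_n\mathcal MP_n$, Kaplansky's theorem shows that $\pi(A)''=P\mathcal MP$. This proves (1). We also obtain
\begin{equation}\label{eq:close}
\big\|\gamma_\tau|_{B_n}-\tau\chi|_{B_n}\big\|\le2^{1-n}.
\end{equation}
Hence $\tau\mapsto\gamma_\tau$ is affine and continuous. If $\gamma_\tau=\gamma_{\tau'}$, then \eqref{eq:close} shows that $\tau\chi=\tau'\chi$ on $p_1M_\infty(C)p_1$, which is a corner of every $B_n$. Since $p_1$ is full, $\tau=\tau'$.

\smallskip
\emph{There are no other traces.} Let $\gamma\in T(A)$. Its restriction to $B_n$ comes from a unique positive tracial functional $\gamma_n$ on $C$. The formula for $\phi_n$ gives
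\[
\gamma_n=\gamma_{n+1}+c_n\mu_n\qquad\text{with }c_n\ge0.
\]
Evaluating at $1_C$ shows that $\sum c_n<\infty$. So $\gamma_n=\gamma_\infty+\sum_{m\ge n}c_m\mu_m$ for a positive tracial functional $\gamma_\infty$. By \eqref{eq:mu},
\begin{equation}\label{eq:tail}
\big\|(\gamma_n-\gamma_\infty)|_{B_n}\big\|=\sum_{m\ge n}c_m\mu_m(p_n)\le2\sum_{m\ge n}c_m\longrightarrow0 .
\end{equation}
In particular $\gamma_\infty(p_n)\to1$. But $p_n$ dominates $n$ orthogonal copies of $p_0$, so $\gamma_\infty(p_0)=0$. Thus $\gamma_\infty=c\,\tau\chi$ for some $c>0$ and $\tau\in T(E)$. Now $c\,\tau(f_n)\to1$, and \eqref{eq:size} forces $\tau\in X$ and $c=1$. Comparing \eqref{eq:close} and \eqref{eq:tail} gives $\gamma=\gamma_\tau$.

\smallskip
\emph{Regularity.} Assume the hypotheses of (3). By Lemma \ref{lem:block}, $\cB$ has stable rank one and strict comparison. So does $C$: an invertible approximant, or an element implementing an approximate comparison, can be lifted from $\cB$ and then corrected in finitely many coordinates. Hence each $B_n$ has both properties, and $K_1(B_n)=0$.

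We may identify $X$ with a closed face of the simplex $T(U)$. A continuous affine function $\xi:X\to(0,1)$ then extends to $T(U)$ with the same bounds. For large $n$ we have $\xi<\hat f_n$, so there is a projection $r\le f_n$ in $M_\infty(U)$ with $\hat r$ close to $\xi$. Lift $\diag(r,0)$ to a projection in $B_n$. By \eqref{eq:close}, its value at $\gamma_\tau$ is uniformly close to $\xi(\tau)$. Lemma \ref{lem:reg} now shows that $A$ is regular.
\end{proof}

\begin{rem}
By \cite{EHS}, $U$ embeds unitally in a simple AF algebra $U_0$ with unique trace. If $E$ has no amenable trace, the theorem applies to $E\oplus U_0$. The resulting Popa algebra has the extreme traces of $E$ and exactly one more, which generates $R$.
\end{rem}

\section{The Weakly Exact Case}

Throughout this section $(M,\tau)$ is a weakly exact II$_1$ factor with separable predual.

\begin{prop}\label{prop:two}
There is a separable, simple, exact, regular C$^*$-algebra $E$ with exactly two extreme traces $\tau_0,\tau_1$, such that $\pi_{\tau_1}(E)''\cong M$ and the image of $K_0(E)$ under $(\tau_0,\tau_1)$ is dense in $\mathbb R^2$.
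\end{prop}

We construct $E$ as a generalized inductive limit, in the sense of \cite{BK}, of blocks with von Neumann algebra coefficients. The blocks are not exact, but the connecting maps nearly factor through matrices. This follows Ozawa's construction of an exact operator system in \cite{Oz1}, with Lemma \ref{lem:interp} supplying multiplicativity. The passage from $2$-norm approximation to norm approximation after a cut-down is close in spirit to \cite[Theorem 5.1]{DP}.

\subsection{One step}

For a II$_1$ factor $N$ and integers $a,r\ge1$, let $B(N;a,r)$ be the algebra of $F\in C([0,1],M_{a+r}(N))$ such that
\[
F(0)\in M_{a+r},\qquad F(1)=\chi(F)\oplus\rho(F)\in M_a(N)\oplus M_r .
\]
This is a full corner of a matrix algebra over $\cB(N,\mathbb C)$, so it has stable rank one, trivial $K_1$ and strict comparison. Its extreme traces are the normalized traces of the fibres at $s<1$, together with $\tau^\chi=\tr\circ\chi$ and $\tau^\rho=\tr\circ\rho$. Its \emph{constants} form the unital subalgebra $M_a\oplus M_r$.

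A \emph{stage} is such an algebra $B$ together with a homomorphism $\pi=\iota\chi$, where $\iota:M_a(N)\to pMp$ is an isomorphism and $p\ne1$. In this case $N$ is weakly exact.

\begin{lem}\label{lem:step}
Let $(B,\pi)$ be a stage, $V\subset B$ and $\e>0$. There are a stage $(B',\pi')$, with parameters $a',r',p'$, a $(V,\e)$-multiplicative u.c.p.\ map $\phi:B\to B'$, and a matrix algebra $K$ inside the constants of $B'$, with the following properties.
\begin{enumerate}
\item The unit $e$ of $K$ is full in the constants and commutes with $\phi(B)$. The map $\sigma=e\phi(\cdot)$ takes values in $K$.
\item There is a u.c.p.\ map $\beta$ from $K$ to a C$^*$-algebra unitally containing $B'$ such that $\|\beta\sigma(x)-\phi(x)\|\le\e\|x\|$ for $x\in V$.
\item $\|1-p'\|_2<\e$, and $\|\pi'\phi(x)-\pi(x)\|_2\le(\e+2\|1-p\|_2)\|x\|$ for $x\in V$.
\item $a',r'>1/\e$, and $\|\mu\phi-\tau^\rho\|\le\e$ for every extreme trace $\mu\ne\tau^\chi$ of $B'$.
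\end{enumerate}
\end{lem}

\begin{proof}
Put $L=a+r$ and $t=\tau(p)$. Fix $l\ge2$ with $t(al+r)/(al)<1$. Choose $m$ so that consecutive values $F(j/m)$ differ by at most $\e\|F\|/2$ for $F\in V$. Let $W\subset N$ be the operator system spanned by the entries of these values. Take $\alpha_i,\beta_i$ for $W$ from Theorem \ref{thm:we}(2), and put $\theta_i=\beta_i\alpha_i$.

Apply Lemma \ref{lem:interp} with $Q=\ell^\infty(M_L(N))$, $D=M_L$ and $\Delta_j(F)$ the constant sequence $F(j/m)$. Take for $Y$ the sequences $(\theta_i(F(j/m))-F(j/m))_i$, with $F$ in a basis of $V$, and take $\delta$ small. The coordinates $h_i,q_i$ lie in $N$. For each $i$, the formula
\[
\Psi(F)(s)=\sum_jg_j(sh_i)F(j/m)g_j(sh_i)
\]
defines a $(V,\e)$-multiplicative u.c.p.\ map. For $F\in V$ and all $s$ we have
\begin{equation}\label{eq:fact}
\Big\|\Psi(F)(s)-\sum_jg_j(sh_i)\theta_i(F(j/m))g_j(sh_i)\Big\|\le\e\|F\|.
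\end{equation}
Here the terms with $j=0$ agree exactly, because $F(0)$ has scalar entries. Fix $i$ so large that $q_i$ has trace at most $1/l$ and, for $F\in V$, the upper left $a\times a$ corner $F^\circ$ of $\Psi(F)(1)$ satisfies
\begin{equation}\label{eq:corner}
\|\iota(F^\circ)-\pi(F)\|_2\le\e\|F\|.
\end{equation}

Write $N=M_l(N_1)$ in such a way that $q_i$ lies under a diagonal matrix unit $q$. The projection $z=0_a\oplus(1_r\otimes(1-q))$ commutes with every $F(1)$. By \eqref{eq:z}, it commutes with $\Psi(F)(1)$, and $z\Psi(F)(1)$ has scalar entries as a matrix over $N_1$. Also $\Psi(F)(0)=F(0)$. So, after a permutation of coordinates fixing the first $al$,
\[
\Psi(B)\subset B(N_1;\,al+r,\,r(l-1)).
\]

Extend $\alpha_i$ to a u.c.p.\ map on $N$, and put $\alpha(F)=\bigoplus_j\alpha_i(F(j/m))$. Lemma \ref{lem:qd} gives a $(V,\e)$-multiplicative u.c.p.\ map $\sigma:B\to M_k$ through which $\alpha|_V$ factors. By adding many copies of $\rho$ to $\sigma$, we also arrange that $\|\tr\sigma-\tau^\rho\|<\e/2$.

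For positive integers $u,b,c$, write $N_1=M_u(N')$ and put
\[
a'=(al+r)u+kb,\qquad r'=r(l-1)u+kc,\qquad B'=B(N';a',r').
\]
Define
\[
\phi(F)(s)=\Psi(F)(s)\oplus(\sigma(F)\otimes1_{b+c}),
\]
with $b$ copies of $\sigma(F)$ placed among the first $a'$ coordinates and $c$ copies among the last $r'$. Then (1) holds with $K=M_k\otimes1_{b+c}$. For (2), represent $N'$ on a Hilbert space, and extend $\beta_i$ by Arveson's theorem to an operator valued u.c.p.\ map on $M_{d_i}$. On $V$, the sum in \eqref{eq:fact} is then a u.c.p.\ image of $\alpha(F)$, hence of $\sigma(F)$. Add to this map the summand $y\mapsto y\otimes1_{b+c}$.

By the choice of $l$, we can choose $u$ and $b$ so that $a'>1/\e$ and
\[
1-\e^2<t':=ta'/(alu)<1 .
\]
The algebra $M_a(N)$ is a corner of $M_{a'}(N')$ of relative trace $t/t'$. By comparison of projections, $\iota$ therefore extends to an isomorphism $\iota':M_{a'}(N')\to p'Mp'$, where $p'\ge p$ and $\tau(p')=t'$. This defines $\pi'$. Since $p\,\pi'\phi(F)\,p=\iota(F^\circ)$, (3) follows from \eqref{eq:corner}. Finally, as $c\to\infty$ we have $\mu(e)\to1$ uniformly over the extreme traces $\mu\ne\tau^\chi$. A large $c$ gives (4).
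\end{proof}

\subsection{Passing to the limit}

\begin{proof}[Proof of Proposition \ref{prop:two}]
Fix a sequence $(y_j)$ that is $2$-norm dense in the unit ball of $M$. Start with any stage $(B_1,\pi_1)$, with $V_1=\mathbb C$ and $\e_1=1/2$. At step $n$ we choose $V_n\subset B_n$ and then $\e_n\le\e_{n-1}/2$. Lemma \ref{lem:step} then gives $(B_{n+1},\pi_{n+1})$ and $\phi_n,K_n,e_n,\sigma_n,\beta_n$. For $n\ge2$ we make the choices as follows.

\begin{enumerate}
\item[(a)] $V_n$ contains $\phi_{n-1}(V_{n-1}V_{n-1})$, the algebra $G_n$ of constants, and contractive $\pi_n$-preimages of $p_ny_jp_n$ for $j\le n$.
\item[(b)] For every $(V_n,2\e_n)$-multiplicative u.c.p.\ map $\Phi$, the restriction $\Phi|_{G_n}$ is within $\e_{n-1}$ of a unital homomorphism into $C^*(\Phi(V_n))$.
\item[(c)] For $k\le n$, fix a finite $1/n$-net in the ball of radius $n$ of $M_k(\phi_{n-1}(V_{n-1}))$. Every $\Phi$ as in (b) satisfies $\nu(\Phi(x))\le\nu(x)+2/n$ for all arguments $x$ from these nets and all $\nu$ among $\nu_1$, $\nu_2$ and $\nu_{k,c}$ with $k,c\le n$. The left side is computed in $C^*(\Phi(V_n))$.
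\end{enumerate}

Condition (b) holds for small $\e_n$, by stability of the matrix unit relations. Condition (c) involves finitely many infima. Each is attained within $1/n$ by a product of exponentials, a sum of commutators, or a matrix $v$. Put the elements involved, and sufficiently many of their products, into $V_n$, and then take $\e_n$ small.

Define u.c.p.\ maps
\[
\Phi_n:B_n\to\prod B_m\Big/\bigoplus B_m,\qquad\Phi_n(x)=[(\phi_{m-1}\cdots\phi_n(x))_m].
\]
Then $\Phi_{n+1}\phi_n=\Phi_n$, and $\Phi_n$ is $(V_n,2\e_n)$-multiplicative. Let $E$ be the closure of the increasing union of the spaces $\Phi_n(V_n)$. Let $x,y\in V_n$ have images $x_m,y_m\in V_m$. Then $\Phi_n(x)\Phi_n(y)=\lim_m\Phi_m(x_my_m)$, which lies in $E$ by (a). So $E$ is a separable unital C$^*$-algebra. It is tight, by (c) and the Lipschitz property of the functions $\nu$. By (b) there are unital homomorphisms $\lambda_n:G_n\to E$ within $\e_{n-1}$ of $\Phi_n|_{G_n}$.

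\smallskip
\emph{Exactness and simplicity.} The projection $\lambda_{n+1}(e_n)$ is full in $E$. Arveson's theorem gives a u.c.p.\ map $\kappa_n:E\to K_n$ with $\kappa_n\lambda_{n+1}=\mathrm{id}$ on $K_n$, and $\lambda_{n+1}(e_n)$ lies in its multiplicative domain. For a contraction $x\in V_n$, Lemma \ref{lem:step}(1) gives
\[
\|\lambda_{n+1}(e_n)\Phi_n(x)-\lambda_{n+1}\sigma_n(x)\|\le3\e_n,
\]
and hence $\|\kappa_n\Phi_n(x)-\sigma_n(x)\|\le3\e_n$.

Represent $\prod B_m/\bigoplus B_m$ faithfully on a Hilbert space $H$. Extend $\Phi_{n+1}$ to a u.c.p.\ map from the codomain of $\beta_n$ into $B(H)$, and let $\beta_n':K_n\to B(H)$ be its composition with $\beta_n$. Then $\|\beta_n'\kappa_n\Phi_n(x)-\Phi_n(x)\|\le4\e_n$. It follows that, for every $a\in E$,
\[
\|\beta_n'\kappa_n(a)-a\|\to0\qquad\text{and}\qquad\|\lambda_{n+1}(e_n)a-\lambda_{n+1}\kappa_n(a)\|\to0 .
\]
The first limit says that $E\subset B(H)$ is a nuclear inclusion, so $E$ is exact. Suppose that $a$ lies in a proper ideal. The quotient map is isometric on $\lambda_{n+1}(K_n)$, because the unit of this matrix algebra is full. The second limit then gives $\kappa_n(a)\to0$, and the first gives $a=0$. So $E$ is simple.

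\smallskip
\emph{The representation.} By Lemma \ref{lem:step}(3), the $2$-norm limit $\pi(x)=\lim\pi_n(x_n)$ exists for $x=[(x_n)]$ in $\bigcup\Phi_n(V_n)$, and hence for all $x\in E$. It defines a unital homomorphism $\pi:E\to M$, and
\begin{equation}\label{eq:pi}
\|\pi\Phi_n(x)-\pi_n(x)\|_2\le5\e_{n-1}\|x\|\qquad(x\in V_n).
\end{equation}
By (a), $\pi(E)$ is weakly dense. Thus $\tau_1=\tau\pi$ generates $M$.

\smallskip
\emph{Traces and regularity.} By Lemma \ref{lem:step}(4), $\tau_0(x)=\lim\tau^\rho(x_n)$ defines a trace on $E$, and $\|(\tau_0\Phi_n-\tau^\rho)|_{V_n}\|\le2\e_n$. Moreover $\mu(x_n)\to\tau_0(x)$ uniformly over the extreme traces $\mu\ne\tau^\chi$ of $B_n$, while $\tau^\chi(x_n)\to\tau_1(x)$. For $\gamma\in T(E)$ and $x\ge0$, tightness therefore gives
\[
\gamma(x)\le\nu_2(x)\le\liminf\nu_2(x_n)=\max(\tau_0(x),\tau_1(x)).
\]
Adding scalars extends $\gamma(x)\le\max(\tau_0(x),\tau_1(x))$ to all self-adjoint $x$. By the Hahn--Banach theorem, $\gamma$ is a convex combination of $\tau_0$ and $\tau_1$.

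Finally, let $f\in G_n=M_{a_n}\oplus M_{r_n}$ be a projection with ranks $(i,j)$. By \eqref{eq:pi} and the estimate for $\tau_0$, the pair $(\tau_0,\tau_1)(\lambda_n(f))$ is within $O(\e_{n-1})$ of $(j/r_n,i/a_n)$. As $a_n,r_n\to\infty$, these pairs are dense in $[0,1]^2$. So $\tau_0\ne\tau_1$, the image of $K_0(E)$ is dense, and $E$ is regular by Lemma \ref{lem:reg}.
\end{proof}

\section{II$_1$ Factor Representations of Exact Popa Algebras}

\begin{proof}[Proof of Theorem \ref{thm:B}]
(3) $\Longrightarrow$ (2) is trivial.

(2) $\Longrightarrow$ (1). Each $M_i$ is weakly exact by Theorem \ref{thm:we}(1). The rest is Brown's observation in \cite[Section 8]{Br1}. The amenable traces of a quasidiagonal algebra form a nonempty closed face, so some $\gamma_i$ is amenable. An amenable trace on an exact algebra is hyperfinite \cite[Proposition 5.1]{Br1}.

(1) $\Longrightarrow$ (3). Say $M_1\cong R$, and put $E_1=M_{2^\infty}$. For $i\ge2$, let $E_i$ be given by Proposition \ref{prop:two} for $M_i$. Then $E=\bigoplus E_i$ is exact and regular. It has $d=2n-1$ extreme traces, and $K_0(E)$ has dense image in $\mathbb R^d$.

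Take a countable free abelian group $G$ with a surjection onto $K_0(E)$. Declare a nonzero element of $G$ positive if its image in $\mathbb R^d$ is strictly positive, and choose a preimage of $[1_E]$ as order unit. By density, $G$ is a noncyclic simple dimension group whose extreme states are the $d$ coordinates. So $G=K_0(U)$ for an infinite dimensional simple unital AF algebra $U$ \cite{EHS}. The map $G\to K_0(E)$ is positive, by strict comparison. As $E$ has cancellation of projections, this map is induced by a unital embedding $U\subset E$. By construction, $T(E)\to T(U)$ is bijective.

Let $\psi$ be the affine function equal to $1$ at the traces $\tau_0$ of $E_2,\dots,E_n$ and to $0$ at the other $n$ extreme traces. The trace of $E_1$ is amenable, so Theorem \ref{thm:main} applies. It gives an algebra $A$ with all the properties in (3), except possibly the AF embedding. That follows from Schafhauser's theorem \cite{Sc}: a separable exact algebra which satisfies the UCT and has a faithful amenable trace embeds in a simple AF algebra.
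\end{proof}

\begin{rem}
By Lemma \ref{lem:K}, $K_0(A)$ is torsion free. Since $A$ is regular, $K_0(A)$ is then unperforated and has Riesz interpolation. So $A$ has all the structural properties of Brown's example \cite[Theorem 5.2]{Br1} except approximate divisibility. That property cannot be retained in general, because it forces every $M_i$ to be McDuff. If some $M_i$ is not hyperfinite, then $A$ is not tracially AF, as in \cite[Corollary 5.3]{Br1}.
\end{rem}

For algebras of real rank zero we get a criterion with no restriction on the tracial simplex.

\begin{cor}\label{cor:rr0}
Let $E$ be separable, unital and exact, of real rank zero. It has the same finite representation theory as an infinite dimensional exact Popa algebra if and only if it has an amenable trace and no finite dimensional representation.
\end{cor}

\begin{proof}
Elliott and R{\o}rdam \cite{ER} showed that a unital algebra of real rank zero with no finite dimensional representation unitally contains an infinite dimensional simple AF algebra. So Theorem \ref{thm:A} gives sufficiency. Conversely, an infinite dimensional exact Popa algebra has no finite dimensional representation and, as above, has a hyperfinite trace. The corresponding trace of $E$ is amenable by \cite[Theorem 3.8]{Br1}.
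\end{proof}

\section{There Is No Universal Exact Algebra}

We combine separability with property (T), as Ozawa did to rule out a universal separable II$_1$ factor \cite{Oz2}. Here the contradiction comes from a sequence of exact groups converging to a non-exact one.

Osajda \cite{Os} constructed a finitely generated, residually finite, non-exact group $H_0$. Put
\[
H=H_0*H_0,\qquad\Lambda=[H_0,H_0]*[H_0,H_0]\subset[H,H].
\]
Exactness of groups passes to subgroups and extensions \cite{KW}, so $\Lambda$ is a non-exact i.c.c.\ group. The group $H$ is residually finite. Fix finite index normal subgroups $H_1\supset H_2\supset\cdots$ of $H$ with trivial intersection.

\begin{lem}\label{lem:group}
There is a countable property (T) group $\Gamma$ containing copies $\Lambda_1,\Lambda_2,\dots$ of $\Lambda$ with the following property. For every $k\in\mathbb N^{\mathbb N}$, there is an exact quotient $\Gamma_k$ of $\Gamma$ such that the kernel of $\Lambda_i\to\Gamma_k$ is $\Lambda\cap H_{k(i)}$ for all $i$.
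\end{lem}

\begin{proof}
We use a standard device for embedding a countable ring in a finitely generated one (compare \cite{AAJZ}). Let $\mathbf F$ be the field with two elements, and enumerate the group ring $S=\mathbf F[\bigoplus_{\mathbb N}H]$ as $s_0,s_1,\dots$. Let $T$ be the unital ring of column finite matrices over $S$ generated by
\[
x=\sum_{n\ge0}e_{n+1,n},\qquad y=\sum_{n\ge0}e_{n,n+1},\qquad z=\sum_{n\ge0}s_ne_{0,n}.
\]
Since $T$ is finitely generated, $\Gamma=EL_3(T)$ has property (T) by the theorem of Ershov and Jaikin-Zapirain \cite{EJ}.

We have $e_{00}=1-xy$ and $s_ne_{00}=zx^ne_{00}$. So $g\mapsto ge_{00}+1-e_{00}$ embeds $\bigoplus H$ in the units of $T$. For units $g,h$, the matrices $\diag(g,g^{-1},1)$ and $\diag(h,1,h^{-1})$ lie in $\Gamma$, and their commutator is $\diag([g,h],1,1)$. Thus $\Gamma$ contains $\bigoplus[H,H]$. Let $\Lambda_i$ be the copy of $\Lambda$ in the $i$th summand.

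Let $T_k$ be the image of $T$ under the entrywise map to $S_k=\mathbf F[\bigoplus_iH/H_{k(i)}]$, and put $\Gamma_k=EL_3(T_k)$. The kernels are as stated. It remains to prove that $\Gamma_k$ is exact.

Let $I\subset T_k$ be the ideal of matrices with finitely many nonzero rows. Then $T_k/I\cong\mathbf F[t,t^{-1}]$. Given $m_1,\dots,m_d\in I$, choose $P=e_{00}+\dots+e_{nn}$ with $Pm_j=m_j$ for all $j$. The ring $S_k$ is locally finite, so $P$ and the $m_jP$ generate a finite ring $T_0$. The ring generated by the $m_j$ lies in the finite set $\sum_jT_0m_j$. Hence the kernel of $\Gamma_k\to GL_3(\mathbf F[t,t^{-1}])$ is a locally finite group. Linear groups are exact \cite{GHW}, so $\Gamma_k$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:C}]
The groups $\Gamma_k\wr\mathbb Z$ are exact and i.c.c. Suppose that for every $k$ the factor $L(\Gamma_k\wr\mathbb Z)$ embeds in some $\pi_{\gamma_k}(A)''$. These embeddings preserve the trace. They give unitary representations $u_k:\Gamma\to\pi_{\gamma_k}(A)''$ such that $u_k(g)$ has trace zero whenever $g$ is nontrivial in $\Gamma_k$.

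Choose a finite set $\Sigma\subset\Gamma$ and $\delta>0$ such that every unitary representation of $\Gamma$ with a $(\Sigma,2\delta)$-invariant unit vector has a nonzero invariant vector. For each $k$, choose elements $a_s(k)$ from a fixed countable dense subset of $A$ with
\[
\|\pi_{\gamma_k}(a_s(k))-u_k(s)\|_2<\delta\qquad(s\in\Sigma).
\]
Then $\mathbb N^{\mathbb N}$ is a union of sets $Y_1,Y_2,\dots$ on each of which the tuple $(a_s(k))_s$ is constant. For some $i$, the $i$th coordinate is unbounded on $Y_i$. Otherwise a sequence exceeding the $i$th bound in its $i$th coordinate, for every $i$, would lie in no $Y_i$. Choose $k_n\in Y_i$ with $k_n(i)\to\infty$.

In a tracial ultraproduct of the algebras $\pi_{\gamma_{k_n}}(A)''$ we obtain representations $\pi$ of $A$ and $u$ of $\Gamma$. Let $\mathcal M$ be the von Neumann algebra they generate, and put $P=\pi(A)''$ and $Q=u(\Lambda_i)''$. Since $k_n(i)\to\infty$, we have $Q\cong L(\Lambda)$. For $s\in\Sigma$, the Jones projection $e_P\in L^2\langle\mathcal M,e_P\rangle$ satisfies
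\[
\|u(s)e_Pu(s)^*-e_P\|_2^2=2\|u(s)-E_P(u(s))\|_2^2\le2\delta^2 .
\]
So $L^2\langle\mathcal M,e_P\rangle$ contains a nonzero vector commuting with $u(\Gamma)$, and in particular with $Q$.

Popa's intertwining theorem (\cite[Theorem 2.1]{Po2}; see also \cite[Appendix F]{BO}) now gives nonzero projections $q\in Q$ and $p\in P$ and a unital normal homomorphism $qQq\to pPp$. As $Q$ is a II$_1$ factor, it embeds, possibly non-unitally, in some $M_l(P)$. The latter contains the weakly dense exact algebra $M_l(\pi(A))$. By Theorem \ref{thm:we}, $L(\Lambda)$ is weakly exact and $\Lambda$ is exact. This is a contradiction, so $G=\Gamma_k\wr\mathbb Z$ works for some $k$.
\end{proof}

\section{Questions}

We have not been able to decide the following.

\begin{enumerate}
\item Can the AF subalgebra in Theorem \ref{thm:A} be replaced by the assumption that $E$ has no finite dimensional representation? By Section 6 it can when $E$ has real rank zero.

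\item Given an arbitrary separable exact $E$, does a single exact Popa algebra generate all the II$_1$ factors that $E$ generates?

\item Does every weakly exact II$_1$ factor with separable predual contain a weakly dense simple exact C$^*$-algebra with unique trace? Unless the factor is $R$, such an algebra cannot be quasidiagonal.
\end{enumerate}

\end{document}
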